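\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rp}{\mathbb{R}^n_{>0}}

\begin{document}

\title{Geometric Self-Regarding Utilitarianism without\\ Social Expected Utility or Universal Altruism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{mori} characterizes geometric self-regarding utilitarianism by independence of outside concerns, unanimity, and anonymity, assuming that society maximizes expected utility and that everyone is a non-paternalistic altruist. We show that the first assumption is redundant: the characterization holds among all complete and transitive social preferences, continuous or not. We then remove the second assumption for continuous social preferences. On the domain of all additive profiles, the same three axioms force geometric weights. On the whole domain of mutually independent preferences, we find every rule that satisfies individual sovereignty and independence of outside concerns, and none is unanimous. Unanimity is attainable once complete indifference towards others is excluded. If preferences involve interactions among at most $r$ of the $n$ individuals, the axioms then force the geometric form exactly when $n\ge 2r+1$.
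\end{abstract}

\section{Introduction}

A town must divide its budget among programs that serve different residents. Each resident wishes the others well, but they disagree about whose needs matter most. The town could settle on one weight per resident and maximize the expected weighted sum of utilities. It could also hedge between the competing views, or favor lotteries that give everyone a fair chance. Is there a reason to prefer the first approach?

\citet{mori} studies this kind of problem for a society that is assumed to maximize expected utility. His Theorem 1 shows that if society defers to each individual whenever that individual alone is affected (\emph{individual sovereignty}), then it maximizes a weighted sum of self-regarding utilities. His Theorem 2 determines the weights. Suppose that decisions affecting only a group depend only on preferences towards that group (\emph{independence of outside concerns}). Under unanimity and anonymity, society's weight on a person must then be the geometric mean of the weights that individuals give that person. This second result also assumes that every individual maximizes a positively weighted sum of everyone's self-regarding utilities, which excludes paternalism, spite, selfishness, and concern for ex-post distribution.

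In this paper, we determine what the characterization owes to each of the two assumptions. It owes nothing to social expected utility. Theorem \ref{t1} obtains the same rule from the same three axioms when social preferences are only complete and transitive. Both continuity and the independence axiom of expected utility are consequences.

We then enlarge the domain, requiring social preferences to be continuous but still not imposing expected utility. Theorem \ref{t2} characterizes the three axioms on all additive profiles. The weights remain geometric means, now of the intensities with which individuals care about each person. Theorem \ref{t3} covers the entire domain of Mori's first theorem, where individuals may care about the joint distribution of other people's outcomes. It describes all continuous rules that satisfy sovereignty and independence of outside concerns. Theorem \ref{t4} deduces two limits to the geometric characterization. If individuals may be completely indifferent towards others, then no such rule is unanimous. If they may not, then the geometric form is forced exactly when no interaction in anyone's preferences can involve half or more of the population.

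\textbf{Related literature}. The model, the axioms, and geometric self-regarding utilitarianism are due to \citet{mori}, the closest work to ours. His sovereignty axiom belongs to the tradition of \citet{sen} and \citet{gibbard}. \citet{ft} study a related weakening of Arrow's independence axiom, in which preferences over unavailable commodities are ignored.

Geometric means have been characterized as aggregators of ratio judgments \citep{aczel}, of probabilities \citep{gwz}, and of discount factors \citep{cem}. In those results, as in Mori's, the aggregate is a numerical object from the outset. In Theorem \ref{t1}, the existence of social rates of substitution is part of the conclusion. Our proof keeps Mori's idea of chaining comparisons through a third individual. It combines this with a contagion argument in the style of \citet{arrow} and a multiplicative version of the symmetrization argument of \citet{milnor}.

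Social expected utility is a premise of \citet{harsanyi} that has been disputed since \citet{diamond}. \citet{fleurbaey} and \citet{mp} derive it from Pareto and dominance conditions. Our route uses comparisons across profiles, and the resulting rule is not Paretian. For Theorems \ref{t2} and \ref{t3} we rely on the additive representation theorem of \citet{debreu}, as extended by \citet{wakker88,wakker89}, and on the standard anchored decomposition of a function of several variables (see \citealp{kuo}).

Section \ref{model} sets up the model. Section \ref{geometric} dispenses with social expected utility. Section \ref{additive} treats additive profiles, and Section \ref{general} treats distributional concerns. Section \ref{conclusion} concludes, and Appendix \ref{proofs} contains the proofs.

\section{Objective Uncertainty} \label{model}

The set of individuals is $I=\{1,\dots,n\}$, and $n\ge3$ throughout. Individual $i$ has a set $X_i$ of at least two outcomes, and $X=X_1\times\dots\times X_n$. We write $\Delta(X)$ for the finitely supported lotteries on $X$. The marginals of a lottery $P$ on $X_j$ and on $\prod_{\ell\notin J}X_\ell$ are $P_j$ and $P_{-J}$, and $u(P)$ is the expectation of $u$.

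A \emph{profile} $\succsim_I$ gives each individual an expected utility preference $\succsim_i$ on $\Delta(X)$ with a bounded index $u_i$. We fix a reference outcome $x^*$ and normalize all utility and subutility indices to vanish there.

A \emph{social welfare function} $\Phi$ assigns a complete and transitive relation on $\Delta(X)$ to each profile in its domain. It is \emph{continuous} if each of these relations has closed upper and lower contour sets in the total variation distance. No continuity in the profile is involved. The social welfare functions in \citet{mori} take bounded expected utility preferences as values, so they are all continuous.

For a nonempty group $J$, let $\cS_J=\{(P,Q):P_{-J}=Q_{-J}\}$ collect the comparisons that affect only $J$. Two relations \emph{agree on} a set $\cS$ of comparisons if they rank each pair in $\cS$ alike, and two profiles agree on $\cS$ if each individual's two relations do. An object that varies with the profile is \emph{determined on} $\cS$ if it is the same at any two profiles that agree on $\cS$.

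\begin{definition}[\citealp{mori}]
A social welfare function $\Phi$ satisfies
\begin{itemize}
\item \emph{individual sovereignty} if $\Phi(\succsim_I)$ agrees with $\succsim_i$ on $\cS_{\{i\}}$ for every profile and every $i$;
\item \emph{independence of outside concerns} if, for every nonempty $J$, society's ranking of the pairs in $\cS_J$ is determined on $\cS_J$;
\item \emph{unanimity} if $\Phi(\succsim,\dots,\succsim)={\succsim}$ whenever this profile is in the domain;
\item \emph{anonymity} if permuting the entries of a profile leaves its image under $\Phi$ unchanged.
\end{itemize}
\end{definition}

We measure $i$'s \emph{concern} for $j$ by the largest effect that $j$'s outcome can have on $i$'s utility:
\[
\alpha_{i,j}=\sup\{u_i(x)-u_i(y):x_{-j}=y_{-j}\},\qquad \alpha_j=(\alpha_{1,j},\dots,\alpha_{n,j}).
\]
Individual $j$ is \emph{self-concerned} if $\alpha_{j,j}>0$, and $I^*$ is the set of such individuals. Products and quotients of vectors are taken componentwise, and $g(a)=(\prod_i a_i)^{1/n}$ is the geometric mean.

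Let $\cM$ be the set of profiles in which each index has the form $u_i(x)=u_{i,i}(x_i)+u_{i,-i}(x_{-i})$. By \citet{fishburn}, this is the \emph{mutual independence} assumption of Mori's Theorem 1. For such a profile, $j$'s normalized self-regarding utility is $v_j=u_{j,j}/\alpha_{j,j}$ if $j\in I^*$, and $v_j=0$ otherwise. Write $v(P)=(v_j(P_j))_{j\in I}$. Without social expected utility, sovereignty amounts to a Pareto principle for these utilities.

\begin{proposition} \label{p1}
Fix a profile in $\cM$. A transitive relation $\succsim_0$ agrees with $\succsim_i$ on $\cS_{\{i\}}$ for every $i$ if and only if $v(P)\ge v(Q)$ implies $P\succsim_0Q$, with strict preference when also $v(P)\ne v(Q)$.
\end{proposition}

Sovereignty alone therefore leaves room for leximin, for sums of increasing concave transformations of the $v_j(P_j)$, and for many other criteria.

\section{Geometric Self-Regarding Utilitarianism} \label{geometric}

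Let $\cD\subseteq\cM$ be the set of \emph{self-regarding utilitarian} profiles, in which every $u_i$ is a linear combination of $v_1,\dots,v_n$ with positive coefficients. In such a profile, $u_i=\sum_j\alpha_{i,j}v_j$. The \emph{geometric self-regarding utilitarian} rule ranks lotteries by
\begin{equation} \label{gsru}
\sum_{j\in I}g(\alpha_j)\,v_j(P_j).
\end{equation}
Rescaling an index $u_i$ multiplies all the weights by one factor, so the ranking depends only on preferences.

\begin{theorem} \label{t1}
A social welfare function on $\cD$ satisfies independence of outside concerns, unanimity, and anonymity if and only if it is geometric self-regarding utilitarian.

This remains true if independence of outside concerns is imposed only for groups of two, and social preferences are required only to be transitive and to rank the pairs in each $\cS_{\{j,k\}}$.
\end{theorem}

Theorem 2 of \citet{mori} is the case in which society is assumed to have expected utility preferences. Unanimity by itself imposes expected utility only where everyone has the same preferences. For example, leximin applied to the individuals' full utilities, each normalized to have infimum zero and supremum one, is unanimous and anonymous. Theorem \ref{t1} shows that no such way of hedging between conflicting views is independent of outside concerns. Society cannot even use fairness to break ties in (\ref{gsru}).

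The idea of the proof is as follows. Suppose that society compares a gain for $j$ with a gain for $k$. Concern for a third person $\ell$ is irrelevant, so we may arrange that everyone agrees on the trade-off between $k$ and $\ell$. Society accepts that trade-off, and so $k$'s starting position can be moved, with compensation to $\ell$, without affecting the comparison. It follows that the verdict depends only on the vector $q$ of the individuals' relative valuations of the two gains. By transitivity, the vectors for which the first gain is weakly preferred are closed under multiplication. By anonymity, they are closed under permutations. The product of the $n$ cyclic shifts of $q$ is a vector on which everyone agrees, and there unanimity decides.

Neither remaining rationality requirement can be dropped. Pareto dominance is transitive and satisfies the three axioms. Declaring all Pareto incomparable lotteries indifferent gives a complete relation that also satisfies them, and its strict part is transitive.

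\section{Paternalism, Spite, and Selfishness} \label{additive}

A profile is \emph{additive} if $u_i(x)=\sum_ju_{i,j}(x_j)$ for each $i$. The function $u_{i,j}$ may display a different risk attitude from $u_{j,j}$, reverse it, or vanish. Let $t_j$ be the list of the $n$ preferences on $\Delta(X_j)$ represented by $u_{1,j},\dots,u_{n,j}$. Two additive profiles agree on $\cS_{\{j\}}$ exactly when they have the same list $t_j$.

A \emph{rich additive domain} consists of all additive profiles with $t_j\in T_j$ for every $j$, where each $T_j$ is a set of lists that is closed under permutations and contains every list with $n$ identical entries. The smallest such domain is $\cD$, and the largest contains every additive profile.

\begin{definition}
A social welfare function is \emph{geometric} if it ranks lotteries by
\begin{equation} \label{geo}
\sum_{j\in I}g(\alpha_j)\,f_j(P_j),
\end{equation}
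where each $f_j:\Delta(X_j)\to\mathbb{R}$ is a continuous function that may vary with the profile but is determined on $\cS_{\{j\}}$.
\end{definition}

Thus $f_j$ can reflect what individuals think is good for $j$. On an additive domain it is a function of $t_j$, and their trade-offs between different people enter only through the geometric means.

\begin{theorem} \label{t2}
A continuous social welfare function on a rich additive domain satisfies independence of outside concerns, unanimity, and anonymity if and only if it is geometric, with functions $f_j$ such that
\begin{enumerate}
\item[(i)] $f_j$ is unchanged when the entries of $t_j$ are permuted, and
\item[(ii)] $f_j=v_j$ when the entries of $t_j$ are identical.
\end{enumerate}
\end{theorem}

One consequence is that indifference acts as a veto. If a single individual has no concern for $j$, then $g(\alpha_j)=0$ and society ignores $j$'s outcome. Another concerns the domain in which all individuals use \emph{nonnegative} combinations of common subutility indices. There each list $t_j$ either has identical entries or contains complete indifference, so (\ref{gsru}) is still the only continuous rule that satisfies the axioms.

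Without continuity, uniqueness holds at no additive profile outside $\cD$. To see this, rank lotteries by the sum of those terms of (\ref{gsru}) for which $t_j$ has identical entries. Alternatively, do the same and break ties lexicographically by the expectations of fixed nonconstant bounded functions of the remaining individuals' outcomes. Both rules satisfy the three axioms, and they differ at every additive profile outside $\cD$.

\section{Distributional Concerns} \label{general}

We now allow all of $\cM$ and impose sovereignty. For $1\le r\le n-1$, let $\cM_r$ be the set of profiles in $\cM$ in which every index is a sum of functions of at most $r$ individuals' outcomes. Then $\cM_1$ is the set of additive profiles and $\cM_{n-1}=\cM$. Aversion to pairwise income differences among other people is an example with $r=2$. Let
\[
\cM_r^*=\{\succsim_I\in\cM_r:\alpha_{i,j}>0\text{ for all }i\in I\text{ and }j\in I^*\}.
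\]
This domain contains $\cD$. It excludes only complete indifference towards a self-concerned person.

For a nonempty group $A\ne I$ with complement $A^c$, define
\[
\cT_A=\bigcap_{j\in A,\,k\in A^c}\cS_{\{j,k\}},\qquad \cT=\bigcap_{j\ne k}\cS_{\{j,k\}}.
\]
Comparisons in $\cT_A$ reveal only the parts of a utility index that involve everyone in $A$ or everyone in $A^c$. Comparisons in $\cT$ reveal only the parts that involve at least $n-1$ people. Lemma \ref{reveal} in the appendix makes this precise. Let $\cN$ be the collection of groups $A$ with $2\le|A|\le n-2$.

\begin{theorem} \label{t3}
A continuous social welfare function on $\cM_r$ or on $\cM_r^*$ satisfies individual sovereignty and independence of outside concerns if and only if it ranks lotteries by
\begin{equation} \label{full}
\sum_{j\in I^*}\chi(\alpha_j)\Bigg(\prod_{A\in\cN:\,j\in A}h_A\Bigg)f_j(P_j),
\end{equation}
where
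\begin{enumerate}
\item[(i)] $f_j$ is a continuous representation of $j$'s self-regarding preferences and is determined on $\cT_{\{j\}}$;
\item[(ii)] $h_A$ is a positive number determined on $\cT_A$;
\item[(iii)] on $\cM_r$, $\chi\equiv1$, while on $\cM_r^*$, $\chi:\Rp\to\mathbb{R}_{>0}$ is a function determined on $\cT$ that satisfies $\chi(ab)=\chi(a)\chi(b)$.
\end{enumerate}
\end{theorem}

Mori's Theorem 1 allows other-regarding preferences to affect society's weights in any way. Theorem \ref{t3} identifies how much of this freedom survives independence of outside concerns. On $\cM$, the factor $\chi$ disappears. In particular, at additive profiles society must disregard how strongly anyone cares about one person relative to another.

Call a social welfare function \emph{admissible} if it satisfies individual sovereignty and independence of outside concerns, and its restriction to $\cD$ is unanimous and anonymous. We ask for anonymity only on $\cD$ because elsewhere a permutation can change the self-regarding preferences to which society must defer.

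\begin{theorem} \label{t4}
Let $1\le r\le n-1$.
\begin{enumerate}
\item[(a)] On $\cM_r$, admissible social welfare functions exist, but none is continuous. The impossibility holds even without anonymity.
\item[(b)] On $\cM_r^*$, continuous admissible social welfare functions exist. All of them are geometric if and only if $n\ge2r+1$.
\end{enumerate}
\end{theorem}

For $r=1$, the bound in (b) is the familiar $n\ge3$. With pairwise distributional concerns, five individuals are needed. When $n\le2r$, the population can be split into two groups, each small enough to be the object of a distributional concern. Every trade-off across the split then reveals the concerns about both groups, and society can condition on them jointly. The counterexample that we construct has expected utility values, so restoring social expected utility would not improve the bound.

\section{Conclusion} \label{conclusion}

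Among non-paternalistic altruists, independence of outside concerns, unanimity, and anonymity justify both the geometric weights and the maximization of expected utility. For a continuous society, geometric weights also survive paternalism and spite and, under sovereignty, distributional concerns that involve fewer than half of the population. They conflict with sovereignty when individuals can be completely indifferent to one another. We have not classified discontinuous rules outside $\cD$, or rules on non-additive domains that violate sovereignty.

\appendix

\section{Proofs} \label{proofs}

We abbreviate independence of outside concerns to IOC. We write $u=(u_1,\dots,u_n)$ for a profile of indices, $\Phi(u)$ for the associated social preference, and $cu=(c_1u_1,\dots,c_nu_n)$ for $c\in\Rp$. The vector of ones is $\one$, and $e_j$ is the $j$th unit vector.

\subsection{Proof of Proposition \ref{p1}}

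\begin{proof}
Suppose that $\succsim_0$ agrees with each $\succsim_i$ on $\cS_{\{i\}}$. For $k=0,\dots,n$, let
\begin{equation} \label{chain}
P^k=P_1\otimes\dots\otimes P_k\otimes P_{-\{1,\dots,k\}}.
\end{equation}
The lotteries $P^{k-1}$ and $P^k$ have the same marginal on $X_k$ and the same marginal on $X_{-k}$. So individual $k$ is indifferent between them, and hence so is society. By transitivity, $P\sim_0P_1\otimes\dots\otimes P_n$, and likewise for $Q$. If $v(P)\ge v(Q)$, replace the factors $Q_k$ by $P_k$ one at a time. Step $k$ is a comparison in $\cS_{\{k\}}$ and is a weak improvement, strict if $v_k(P_k)>v_k(Q_k)$. Transitivity gives the conclusion.

Conversely, if $(P,Q)\in\cS_{\{i\}}$, then $v(P)-v(Q)$ vanishes outside coordinate $i$, where it has the sign of $u_i(P)-u_i(Q)$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

\begin{proof}
The rule (\ref{gsru}) is clearly unanimous and anonymous. It satisfies IOC because every geometric rule does, as shown after Lemma \ref{reveal} below. We prove the converse under the weaker hypotheses.

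Write a profile in $\cD$ as $u_i=\sum_ja_{i,j}v_j$, with $a_j=(a_{i,j})_{i\in I}\in\Rp$. Here $a_j=\alpha_j$ for $j\in I^*$, and $a_j$ is arbitrary otherwise.

\emph{Step 1: sovereignty.} If $a_j$ is a scalar multiple of $a_k$, then all individuals agree on $\cS_{\{j,k\}}$. The profile then agrees there with $(\succsim_1,\dots,\succsim_1)$, so by IOC and unanimity, society shares the common ranking of $\cS_{\{j,k\}}$. We call this property \emph{local unanimity}.

Given any profile and distinct $j,k,\ell$, replace $a_\ell$ by $a_j$. By IOC for $\{j,k\}$, society's ranking of $\cS_{\{j\}}$ is unchanged. By local unanimity for $\{j,\ell\}$, it is $j$'s ranking. So sovereignty holds.

Let $B_j=\{v_j(P_j):P_j\in\Delta(X_j)\}$, an interval, and let $B=\prod_jB_j$. By Proposition \ref{p1}, there is a transitive relation $\succeq_a$ on $B$ such that society weakly prefers $P$ to $Q$ if and only if $v(P)\succeq_av(Q)$. Two points of $B$ that differ only in coordinates $j$ and $k$ are the images of a pair of product lotteries in $\cS_{\{j,k\}}$. In Steps 2--4 we fix nonconstant $v_1,\dots,v_n$ and vary $a$.

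\emph{Step 2: starting positions do not matter.} Let $z,z'\in B$ differ only in coordinates $j$ and $k$. We claim that whether $z\succeq_az'$ depends only on $a_j/a_k$ and $z-z'$.

By IOC, the ranking depends on $a$ only through $a_j/a_k$. Also by IOC, it is the same as at the profile $(a_{i,j}v_j+a_{i,k}v_k)_{i\in I}\in\cD$. At that profile society ignores all other marginals, by Step 1 and Proposition \ref{p1}. So the ranking does not depend on the common coordinates outside $\{j,k\}$.

Now suppose that $z+\tau e_k$ and $z'+\tau e_k$ lie in $B$. Take $\ell\notin\{j,k\}$. By the previous paragraph, we may assume that $z_\ell=z'_\ell$ is interior to $B_\ell$ and that $a_\ell=ba_k$, where the scalar $b>0$ is so large that $z_\ell-\tau/b\in B_\ell$. Put $d=\tau e_k-(\tau/b)e_\ell$. By local unanimity for $\{k,\ell\}$, society is indifferent between $z$ and $z+d$, and between $z'$ and $z'+d$. Hence
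\[
z\succeq_az'\iff z+d\succeq_az'+d\iff z+\tau e_k\succeq_az'+\tau e_k,
\]
where the second equivalence restores the common coordinate $\ell$. The same argument applies to translations in coordinate $j$. Since $B$ is a product, the claim follows.

\emph{Step 3: one criterion governs all trade-offs.} A \emph{gain} is a pair $(j,s)$, where $s>0$ is the distance between two points of $B_j$. Consider gains $\gamma=(j,s)$ and $\gamma'=(k,t)$ with $j\ne k$. By Step 2, there is a set $K(\gamma,\gamma')\subseteq\Rp$ such that
\begin{equation} \label{K}
z+se_j\succeq_az+te_k\iff\frac{sa_j}{ta_k}\in K(\gamma,\gamma')
\end{equation}
whenever both points lie in $B$. By local unanimity, $b\one\in K(\gamma,\gamma')$ if and only if $b\ge1$.

Three gains $\gamma,\gamma',\gamma''$ for distinct individuals have a common feasible starting point $z$. The ratios in (\ref{K}) for $(\gamma,\gamma')$ and for $(\gamma',\gamma'')$ can be chosen freely, and their product is the ratio for $(\gamma,\gamma'')$. Transitivity therefore gives
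\begin{equation} \label{mult}
q\in K(\gamma,\gamma'),\quad q'\in K(\gamma',\gamma'')\quad\Longrightarrow\quad qq'\in K(\gamma,\gamma'').
\end{equation}
Taking $q'=\one$ gives $K(\gamma,\gamma')\subseteq K(\gamma,\gamma'')$, and taking $q=\one$ gives $K(\gamma',\gamma'')\subseteq K(\gamma,\gamma'')$. Exchanging the roles of the gains shows that both inclusions are equalities.

Thus either argument of $K$ can be replaced by any gain for a third individual. Two such replacements change the size of a gain, and three interchange the two individuals. So all the sets $K(\gamma,\gamma')$ equal one set $K$. By (\ref{mult}), $K$ is closed under multiplication. By anonymity, it is closed under permutations of coordinates.

\emph{Step 4: the geometric mean.} Let $q\in K$. The product of its $n$ cyclic shifts is $g(q)^n\one$ and lies in $K$, so $g(q)\ge1$. If $g(q)=1$, then the product of the $n-1$ nontrivial shifts is $\one/q$, so $\one/q\in K$ as well.

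Since society ranks every pair in $\cS_{\{j,k\}}$, for each $q\in\Rp$ at least one of $q$ and $\one/q$ lies in $K$. Hence both do when $g(q)=1$. Let $W(z)=\sum_jg(\alpha_j)z_j$. By (\ref{K}), society is indifferent between any two points that differ in only two coordinates and have the same value of $W$.

\emph{Step 5: all comparisons.} The last conclusion holds at every profile in $\cD$. Indeed, for $j,k\in I^*$, replacing each constant $v_\ell$ by a nonconstant one changes no one's preferences on $\cS_{\{j,k\}}$, so IOC applies.

Take any $z,z'\in B$. If $z_j>z_j'$ and $z_k<z_k'$ for some $j$ and $k$, lower $z_j$ and raise $z_k$, keeping $W$ fixed, until one of them reaches its value in $z'$. The new point lies in $B$, is socially indifferent to $z$, and shares more coordinates with $z'$. After finitely many such transfers we reach a point $\tilde z$, indifferent to $z$, with $W(\tilde z)=W(z)$ and with $\tilde z\ge z'$ or $\tilde z\le z'$. By Proposition \ref{p1}, society ranks $\tilde z$ and $z'$ as $W$ does. It therefore ranks $z$ and $z'$ as $W$ does.
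\end{proof}

\subsection{Preliminaries for Theorems \ref{t2}--\ref{t4}}

For nonempty $S\subseteq I$, the \emph{$S$-component} of an index $u_i$ is
\[
u_i^S(x)=\sum_{T\subseteq S}(-1)^{|S\setminus T|}u_i(x_T,x^*_{-T}).
\]
It is bounded, depends only on $x_S$, and vanishes if $x_j=x_j^*$ for some $j\in S$. By inclusion--exclusion, $u_i=\sum_Su_i^S$, and any family of functions with these three properties is the family of components of its sum. An index does not depend on $x_j$ if and only if its components with $j\in S$ vanish.

It follows that $u\in\cM_r$ if and only if $u_i^S=0$ whenever $|S|>r$ or $S\supsetneq\{i\}$. Also, $\alpha_{i,j}$ depends only on the components $u_i^S$ with $j\in S$, and is positive exactly when one of them is nonzero. We write $u^S=(u_i^S)_{i\in I}$.

\begin{lemma} \label{reveal}
Let $\mathcal{J}$ be a nonempty collection of nonempty groups. The preferences with indices $u_i$ and $\tilde u_i$ agree on $\bigcap_{J\in\mathcal{J}}\cS_J$ if and only if there is $c>0$ such that $\tilde u_i^S=cu_i^S$ for every $S$ that meets all members of $\mathcal{J}$.
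\end{lemma}

\begin{proof}
Let $V$ be the vector space of finitely supported signed measures $\mu$ on $X$ with total mass zero and with $\mu_{-J}=0$ for all $J\in\mathcal{J}$. Splitting $\mu$ into its positive and negative parts shows that $V$ consists of the positive multiples of the differences $P-Q$ with $(P,Q)\in\bigcap_J\cS_J$. So the preferences agree there if and only if the two indices, as linear functionals, have the same sign throughout $V$. This holds if and only if $y=\tilde u_i-cu_i$ vanishes on $V$ for some $c>0$.

If $S$ misses some $J\in\mathcal{J}$, then $y^S$ vanishes on $V$. If $S$ meets every $J\in\mathcal{J}$, then $y^S(x)$ is the integral of $y$ against $\bigotimes_{j\in S}(\delta_{x_j}-\delta_{x_j^*})\otimes\delta_{x^*_{-S}}$, which belongs to $V$. So $y$ vanishes on $V$ if and only if all components of the second kind are zero.
\end{proof}

In this sense, $\cS_J$ \emph{reveals} the components with $S\cap J\neq\emptyset$, $\cT_A$ reveals those with $S\supseteq A$ or $S\supseteq A^c$, and $\cT$ reveals those with $|S|\ge n-1$. In particular, two profiles that agree on $\cS_J$ have indices with the same $\alpha_j$ for all $j\in J$. Only the terms of (\ref{geo}) with $j\in J$ matter on $\cS_J$, so every geometric rule satisfies IOC.

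A coordinate of a product set is \emph{essential} for a preference if some two points that differ only in that coordinate are not indifferent. We use the following known result (\citealp{debreu}; \citealp{wakker88}; \citealp[Chapter III]{wakker89}).

\begin{lemma} \label{debreu}
Consider a complete, transitive, continuous relation on a product of $m$ connected topological spaces, with every coordinate essential.
\begin{enumerate}
\item[(a)] Suppose that $m\ge3$ and that the ranking of two points with a common coordinate never depends on the value of that coordinate. Then the relation is represented by a sum $\sum_jF_j$ of continuous functions of the separate coordinates.
\item[(b)] If $m\ge2$ and $\sum_jF_j$ and $\sum_jF_j'$ are two such representations, then there is $\lambda>0$ such that each $F_j'-\lambda F_j$ is constant.
\end{enumerate}
\end{lemma}

Group the nonconstant continuous functions on $\Delta(X_j)$ into classes under positive affine transformations. Choose from each class one \emph{standard} member that vanishes at $x_j^*$. Also fix functions $\eta_j:X_j\to\mathbb{R}$ with $\eta_j(x_j^*)=0$ and $\sup\eta_j-\inf\eta_j=1$. To \emph{reset} $j$ in a profile $u$ is to replace $u^{\{j\}}$ by $(\eta_j,\dots,\eta_j)$. We denote the result by $R_ju$. Rich additive domains, $\cM_r$, and $\cM_r^*$ are all closed under resetting.

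\begin{lemma} \label{add}
Let $\Phi$ be continuous and satisfy IOC. Suppose that it is either unanimous on a rich additive domain, or sovereign on $\cM_r$ or $\cM_r^*$. Then each $\Phi(u)$ ranks lotteries by their marginals $(P_1,\dots,P_n)$, and the following hold.
\begin{enumerate}
\item[(a)] If all $n$ coordinates are essential, then $\Phi(u)$ is represented by $\sum_j\exp(w_j)\phi_j(P_j)$, with $w_j\in\mathbb{R}$ and $\phi_j$ standard. The functions $\phi_j$ and the differences $\psi_{jk}=w_j-w_k$ are unique. Among such profiles, $\phi_j$ and $\psi_{jk}$ are determined on $\cS_{\{j,k\}}$ for each $k\ne j$.
\item[(b)] Let $J$ be the set of essential coordinates at $u$, and obtain $u^+$ by resetting everyone outside $J$. Then all coordinates are essential at $u^+$, and $\Phi(u)$ is represented by the terms with $j\in J$ in the representation of $\Phi(u^+)$.
\end{enumerate}
\end{lemma}

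\begin{proof}
In the sovereign case, Proposition \ref{p1} shows that only marginals matter and that the essential coordinates are those in $I^*$.

In the additive case, if $u^{\{\ell\}}=(y,\dots,y)$, then society ranks $\cS_{\{\ell\}}$ by the expectation of $y$, by IOC and unanimity. Fix $u$ and $j$, and obtain $u'$ by setting $u^{\{\ell\}}$ to zero for all $\ell\ne j$. Then $\Phi(u')$ is indifferent on $\cS_{\{\ell\}}$ for each $\ell\ne j$. Replacing these coordinates by $x_\ell^*$ one at a time shows that $\Phi(u')$ ranks lotteries by $P_j$ alone. By IOC, $\Phi(u)$ is therefore indifferent on each pair in $\cS_{\{j\}}$ with $P_j=Q_j$. The chain (\ref{chain}) now shows that only marginals matter.

In both cases, whether $\ell$ is essential is determined on $\cS_{\{\ell\}}$. It is essential after being reset, and inessential if $u^{\{\ell\}}=0$. Setting $u^{\{\ell\}}$ to zero keeps the profile in the domain and, by IOC, preserves society's ranking of $\cS_{I\setminus\{\ell\}}$. So the ranking of two product lotteries with a common $\ell$th marginal does not depend on that marginal.

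Each $\Delta(X_j)$ is convex, hence connected, and forming product lotteries is continuous. Lemma \ref{debreu}(a) gives the representation in (a). The other claims in (a) follow from IOC and Lemma \ref{debreu}(b), applied to $\Delta(X_j)\times\Delta(X_k)$. For (b), $\Phi(u)$ ignores the marginals outside $J$, and if $J$ is nonempty it agrees with $\Phi(u^+)$ on $\cS_J$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

\begin{proof}
\emph{Necessity of the axioms.} A geometric rule satisfies IOC. Condition (i) and the symmetry of $g$ give anonymity. If everyone has the same index, then by (ii), (\ref{geo}) is the expectation of that index.

\emph{Sufficiency of the axioms.} Call $z_j=u^{\{j\}}$ the $j$th \emph{column} of an additive profile. The profiles in the domain at which all coordinates are essential form a product $Z=\prod_jZ_j$ of sets of columns.

\emph{Step 1: each term depends on one column.} By Lemma \ref{add}, $\phi_j$ and $\psi_{jk}$ depend only on $(z_j,z_k)$. Since there are at least two choices of $k$, $\phi_j$ depends only on $z_j$. Fix $z^\circ\in Z$, with log weights $w^\circ$, and put
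\[
L_j(z_j)=\psi_{jk}(z_j,z_k^\circ)+w_k^\circ.
\]
This does not depend on the choice of $k\ne j$, because $\psi_{jk}+\psi_{k\ell}=\psi_{j\ell}$. For distinct $j,k,\ell$,
\[
\psi_{jk}(z_j,z_k)=\psi_{j\ell}(z_j,z_\ell^\circ)-\psi_{k\ell}(z_k,z_\ell^\circ)=L_j(z_j)-L_k(z_k).
\]
Define the function $F_j[z_j]=\exp(L_j(z_j))\phi_j$ for $z_j\in Z_j$, and put $F_j[z_j]=0$ for the other columns. By Lemma \ref{add}, $\sum_jF_j[z_j](P_j)$ represents society's preference at every profile in the domain.

\emph{Step 2: homogeneity and symmetry.} Let $\rho$ be an operation that rescales the individuals' indices and permutes them. It acts column by column and leaves society's preference unchanged, so it preserves each $Z_j$. By Lemma \ref{debreu}(b), for each $z\in Z$ there is $\lambda>0$ with
\[
F_j[\rho z_j]=\lambda F_j[z_j]\qquad\text{for all }j.
\]
The case $j=1$ shows that $\lambda$ depends on $z$ only through $z_1$, and the case $j=2$ that it depends on $z$ only through $z_2$. So it is a constant $\lambda(\rho)$, and $\lambda(\rho\rho')=\lambda(\rho)\lambda(\rho')$. A permutation has finite order, so its value is one. For rescalings $c\in\Rp$, it follows that $\lambda(c)$ is multiplicative and symmetric in the coordinates of $c$.

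Next take columns $z_j=(y_j,\dots,y_j)$ with every $y_j$ nonconstant. By unanimity and Lemma \ref{debreu}(b), $F_j[z_j]=\kappa y_j$ for all $j$, with a common $\kappa>0$. As before, $\kappa$ does not depend on the $y_j$. Dividing every $F_j$ by $\kappa$, we may assume that $\kappa=1$. Then $\lambda(b\one)=b$ for all $b>0$. Multiplying the cyclic shifts of $c$ gives $\lambda(c)^n=\prod_ic_i$. So for every column, $F_j[z_j]$ is invariant under permutations and
\begin{equation} \label{hom}
F_j[cz_j]=g(c)F_j[z_j].
\end{equation}

\emph{Step 3: the representation.} If $u_{i,j}=0$ for some $i$, then doubling $u_i$ leaves $z_j$ unchanged, so (\ref{hom}) gives $F_j[z_j]=0$. In this case put $f_j=0$. Otherwise, the normalized column $z_j/\alpha_j$ depends only on $t_j$, and we put $f_j=F_j[z_j/\alpha_j]$. In both cases $F_j[z_j]=g(\alpha_j)f_j$. Conditions (i) and (ii) follow from Step 2.
\end{proof}

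\subsection{Proof of Theorem \ref{t3}}

\begin{proof}
\emph{Necessity of the axioms.} Rescaling the indices multiplies (\ref{full}) by a positive constant, so the rule is well defined. It is sovereign by (i), which also gives IOC for groups of one.

Suppose that two profiles agree on $\cS_J$, where $|J|\ge2$. Choose indices with the same $\alpha_j$ for all $j\in J$. Only the terms with $j\in J\cap I^*$ matter on $\cS_J$. The functions $\chi$ and $f_j$ for $j\in J$ are the same at both profiles, since $\cT\subseteq\cT_{\{j\}}\subseteq\cS_J$. If $J$ meets both $A$ and $A^c$, then $\cT_A\subseteq\cS_J$, so $h_A$ is also the same. Any other $h_A$ multiplies all of these terms or none of them. So IOC holds.

\emph{Sufficiency of the axioms.} Conditions (i)--(iii) relate only profiles that agree on $\cT$, so we can treat one class of such profiles at a time. By Lemma \ref{reveal}, we may use only indices whose components with $|S|=n-1$ are fixed throughout the class. For individual $i$, the only such component that can be nonzero is $u_i^{I\setminus\{i\}}$. The rescalings that preserve these components form the group
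\[
H=\{c\in\Rp:c_i=1\text{ whenever }u_i^{I\setminus\{i\}}\ne0\}.
\]
Let $Z$ be the set of profiles of indices in the domain that have these fixed components and have $I^*=I$. Lemma \ref{add} defines $\phi_j$ and $\psi_{jk}$ on $Z$, and they are $H$-invariant. By Lemma \ref{reveal}, a function on $Z$ is determined on $\cT_A$ if it is $H$-invariant and depends only on the components that $\cT_A$ reveals.

\emph{Step 1: components of size one.} Call a function on $Z$ \emph{$j$-local} if it depends only on the components $u^S$ with $j\in S$. A \emph{move at $S$}, where $|S|\le n-2$, passes from one element of $Z$ to another by changing only $u^S$.

Any $u,u'\in Z$ are joined by moves: reset everyone, change the components indexed by $\cN$ one at a time, and then install the components of size one of $u'$. All intermediate profiles lie in $Z$, because everyone has positive concern for an individual who has been reset. If $u$ and $u'$ share their components with $j\in S$, the same procedure works without resetting $j$, and uses only moves with $j\notin S$. Each such $S$ misses some pair $\{j,k\}$. Consequently, a function is $j$-local if, for every $k\ne j$, it is unaffected by moves at sets that miss $\{j,k\}$.

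This criterion shows that $\phi_j$ is $j$-local. Next put $d_j(u)=\psi_{jk}(u)-\psi_{jk}(R_ju)$. This does not depend on $k\ne j$, since $\psi_{jk}-\psi_{j\ell}=\psi_{\ell k}$ is unaffected by resetting $j$. By the criterion, $d_j$ is $j$-local too. Let $Ru$ be the result of resetting everyone. Resetting first $j$, then $k$, and then the others gives
\begin{equation} \label{reset}
\psi_{jk}(u)=d_j(u)-d_k(u)+\psi_{jk}(Ru).
\end{equation}

\emph{Step 2: the remaining components.} For $\cG\subseteq\cN$, let $u[\cG]\in Z$ be $Ru$ with the components indexed by $\cN\setminus\cG$ set to zero. For $\cF\subseteq\cN$, define
\[
\psi_{jk}^{\cF}(u)=\sum_{\cG\subseteq\cF}(-1)^{|\cF\setminus\cG|}\psi_{jk}(u[\cG]),
\]
where $\psi_{jj}=0$. Then $\psi_{jk}(Ru)=\sum_{\cF\subseteq\cN}\psi_{jk}^{\cF}(u)$ and $\psi_{jk}^{\cF}+\psi_{k\ell}^{\cF}=\psi_{j\ell}^{\cF}$. Let $C(\cF)$ be the intersection of the members of $\cF$, with $C(\emptyset)=I$. We need three facts.
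\begin{enumerate}
\item[(F1)] $\psi_{jk}^{\cF}$ depends only on the components indexed by $\cF$.
\item[(F2)] $\psi_{jk}^{\cF}=0$ if some $S\in\cF$ misses $\{j,k\}$.
\item[(F3)] $\psi_{jk}^{\cF}$ is $H$-invariant if $j,k\notin C(\cF)$.
\end{enumerate}
Fact (F1) is immediate. For (F2), the terms for $\cG\not\ni S$ and $\cG\cup\{S\}$ cancel. For (F3), take $c\in H$. Since $R(c\cdot u[\cG])=(cu)[\cG]$, equation (\ref{reset}) and the $H$-invariance of $\psi_{jk}$ give
\[
\psi_{jk}(u[\cG])=d_j(c\cdot u[\cG])-d_k(c\cdot u[\cG])+\psi_{jk}((cu)[\cG]).
\]
Take the alternating sum over $\cG\subseteq\cF$. Some member of $\cF$ omits $j$, and $d_j$ is $j$-local, so the $d_j$ terms cancel in pairs. So do the $d_k$ terms. This proves (F3).

For each nonempty $\cF$ choose $m=m(\cF)\notin C(\cF)$, and let $m(\emptyset)=1$. Write $\psi_{jk}^{\cF}=\psi_{jm}^{\cF}-\psi_{km}^{\cF}$. If $j\in C(\cF)$, then $\psi_{jm}^{\cF}$ is $j$-local by (F1).

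To handle the other individuals, form a graph on $I\setminus C(\cF)$ by joining two individuals when some member of $\cF$ omits both. Call its connected components \emph{blocks}. Members of $\cF$ have size at most $n-2$, so every block has at least two elements. By (F2), $\psi_{jm}^{\cF}$ is the same function for all $j$ in a block, and it is zero on the block of $m$.

Any other block $A$ belongs to $\cN$. Each $S\in\cF$ meets every pair with one member in $A$ and one in $A^c$, so $S\supseteq A$ or $S\supseteq A^c$. By (F1) and (F3), the function attached to $A$ is therefore determined on $\cT_A$.

Let $\log h_A$ be the sum, over all $\cF$, of the functions attached to $A$ in this way. Let $L_j$ be the sum of $d_j$ and of the functions $\psi_{j,m(\cF)}^{\cF}$ with $j\in C(\cF)$. Then $h_A$ is determined on $\cT_A$, $L_j$ is $j$-local, and by (\ref{reset}),
\begin{equation} \label{decomp}
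\psi_{jk}=\Bigg(L_j+\sum_{A\in\cN:\,j\in A}\log h_A\Bigg)-\Bigg(L_k+\sum_{A\in\cN:\,k\in A}\log h_A\Bigg).
\end{equation}

\emph{Step 3: the function $\chi$.} By (\ref{decomp}), $L_j-L_k$ is $H$-invariant. So for $c\in H$, the difference $L_j(cu)-L_j(u)$ does not depend on $j$. As a function of $u$ it is then $j$-local for every $j$, and so it is unaffected by any move. Hence it is a constant $\lambda(c)$, and $\lambda(cc')=\lambda(c)+\lambda(c')$.

Suppose that the domain is $\cM_r$, and consider any $i$ with $u_i^{I\setminus\{i\}}=0$. There is $u\in Z$ with $u_i(x)=\eta_i(x_i)$. Rescaling this index does not change $L_j$ for $j\ne i$. So $\lambda(c)=0$ whenever $c$ differs from $\one$ only in coordinate $i$. These vectors generate $H$, so $\lambda\equiv0$, and we put $\chi\equiv1$.

If the domain is $\cM_r^*$, put $\chi(a)=\exp\lambda(\bar a)$, where $\bar a\in H$ is obtained from $a$ by replacing $a_i$ with one whenever $u_i^{I\setminus\{i\}}\ne0$. This function is multiplicative and depends only on the class.

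In both cases $f_j=\exp(L_j)\phi_j/\chi(\alpha_j)$ is $j$-local and $H$-invariant, so it is determined on $\cT_{\{j\}}$. By sovereignty it represents $j$'s self-regarding preferences. By (\ref{decomp}), society ranks lotteries by (\ref{full}) at every profile in $Z$.

\emph{Step 4: individuals who are not self-concerned.} For any other $u$ in the class, obtain $u^+\in Z$ by resetting everyone outside $I^*$. Give each $h_A$, and each $f_j$ with $j\in I^*$, its value at $u^+$. Put $f_j=0$ for $j\notin I^*$. Resetting $\ell$ changes no component revealed by $\cT_A$ for $A\in\cN$, or by $\cT_{\{j\}}$ for $j\ne\ell$. Moreover, whether $j\in I^*$ is determined on $\cT_{\{j\}}$. So (i) and (ii) continue to hold, and (\ref{full}) represents $\Phi(u)$ by Lemma \ref{add}(b).
\end{proof}

\subsection{Proof of Theorem \ref{t4}}

\begin{proof}
Let $\cD_\eta\subseteq\cD$ consist of the profiles $u_i=\sum_j\alpha_{i,j}\eta_j$ with all $\alpha_{i,j}>0$. Since $n\ge3$, each $\cT_A$ reveals at most one component of size one. By Lemma \ref{reveal}, all profiles in $\cD_\eta$ therefore agree on every $\cT_A$.

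\emph{Part (a).} By Theorem \ref{t3}, a continuous rule on $\cM_r$ that satisfies sovereignty and IOC is constant on $\cD_\eta$. This contradicts unanimity.

For existence, rank lotteries by (\ref{gsru}), and break ties lexicographically by the values $v_j(P_j)$ of those $j$ with $g(\alpha_j)=0$, in increasing order of $j$. This rule is sovereign by Proposition \ref{p1}. It satisfies IOC because (\ref{gsru}) does, and because both $v_j$ and the condition $g(\alpha_j)=0$ are determined on $\cS_{\{j\}}$. On $\cD$, $g(\alpha_j)=0$ implies $v_j=0$, so there it is the geometric self-regarding utilitarian rule.

\emph{Part (b), existence.} On $\cM_r^*$, the rule (\ref{gsru}) gives positive weight to every self-concerned individual. So it is continuous and admissible.

\emph{Part (b), $n\ge2r+1$.} Write a continuous admissible rule in the form (\ref{full}). Since $r\le n-2$, all profiles agree on $\cT$, so $\chi$ is a single function. The $f_j$ and $h_A$ are constant on $\cD_\eta$. By Theorem \ref{t1} and Lemma \ref{debreu}(b), there is thus a constant $\kappa$ with
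\[
\frac{\chi(\alpha_1)}{\chi(\alpha_2)}=\kappa\,\frac{g(\alpha_1)}{g(\alpha_2)}\qquad\text{for all }\alpha_1,\alpha_2\in\Rp.
\]
Taking $\alpha_1=\alpha_2$ gives $\kappa=1$. Taking $\alpha_2=\one$ then gives $\chi=g$.

Divide (\ref{full}) by every $h_A$ with $|A|>n/2$. This replaces the factor $h_A$ on the members of $A$ by the factor $1/h_A$ on the members of $A^c$. Since $\cT_A=\cT_{A^c}$, we may therefore assume that only groups with $|A|\le n/2$ occur. For such a group, including a group of one, $|A^c|\ge n/2>r$. So every nonzero component revealed by $\cT_A$ has $S\supseteq A$. Hence, for $j\in A$, anything determined on $\cT_A$ is determined on $\cS_{\{j\}}$. Absorbing the factors $h_A$ into the $f_j$ gives (\ref{geo}).

\emph{Part (b), $n\le2r$.} Choose a nonempty $A\ne I$ with $|A|\le r$ and $|A^c|\le r$. Say that $S$ is \emph{contested} if $u_1^S,\dots,u_n^S$ are not all positive multiples of a single, possibly zero, function. Let $\theta=2$ if both $A$ and $A^c$ are contested, and $\theta=1$ otherwise. Rank lotteries by
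\[
\theta\sum_{j\in A}g(\alpha_j)v_j(P_j)+\sum_{j\in A^c}g(\alpha_j)v_j(P_j).
\]
This rule is continuous and sovereign on $\cM_r^*$. It satisfies IOC, because $\theta$ is determined on $\cT_A$ and affects the ranking of $\cS_J$ only if $J$ meets both $A$ and $A^c$, in which case $\cT_A\subseteq\cS_J$. No set is contested on $\cD$, so the rule is admissible.

Take $j\in A$ and $k\in A^c$. Start from the profile in which every index is $\sum_\ell\eta_\ell$, and consider two changes. The first adds $-2\prod_{\ell\in A}\eta_\ell$ to $u_k$. It makes $A$ contested and alters no one's preferences on $\cS_{\{k\}}$. The second adds $-2\prod_{\ell\in A^c}\eta_\ell$ to $u_j$. It makes $A^c$ contested and alters no one's preferences on $\cS_{\{j\}}$. Making neither, either, or both changes gives four profiles in $\cM_r^*$, each with $v_\ell=\eta_\ell$ for all $\ell$.

Suppose that the rule were geometric. By Lemma \ref{debreu}(b), at each of these profiles $f_j=p_j\eta_j$ and $f_k=p_k\eta_k$ up to constants, with $p_j,p_k>0$ and $p_j/p_k=\theta$. Here $p_j$ is unaffected by the second change and $p_k$ by the first. Neither change alone alters $\theta$, so neither alters $p_j$ or $p_k$. Then $\theta=1$ when both changes are made, which contradicts its definition.
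\end{proof}

\end{document}
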